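\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\renewcommand{\P}{\mathcal P}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Interacting diffusions via duality]
{Interacting diffusions on positive definite matrices: a short proof via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Connell introduced a diffusion on triangular arrays of positive definite
matrices whose last row, for suitable initial laws, is a Markov process
associated with the quantum non-Abelian Toda lattice. We give a short,
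self-contained proof of this theorem. It is based on a dual process, in which
the last row is a Brownian motion killed by the Toda potential.
\end{abstract}

\maketitle

\section{Introduction}

Several integrable models in probability are Markov processes on triangular
arrays, in which each row is driven by the one before it, and yet the last row
is Markov in its own filtration. Warren's interlacing Brownian
motions~\cite{warren} are of this kind, as is a diffusion related to the quantum
Toda lattice~\cite{noc12}. In~\cite{noc21}, O'Connell extended the latter to
particles in the space $\P$ of positive definite real symmetric $n\times n$
matrices; see~\cite{abo} for a discrete-time counterpart. The main result,
\cite[Theorem 11]{noc21}, identifies the last row as a Doob transform of
\begin{equation}\label{toda}
H=\sum_{i=1}^N\Delta_{X_i}-V(X),\qquad V(X)=2\sum_{i=1}^{N-1}\tr(X_i^{-1}X_{i+1}),
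\end{equation}
and gives the conditional law of the array given the past of that row. It is
restated as Theorem~\ref{main} below.

The proof in~\cite{noc21} begins with an intertwining of generators, obtained by
induction on $N$. To pass from generators to processes, it invokes a theorem of
Kurtz~\cite{kurtz} on filtered martingale problems. This requires a Lyapunov
function for the array, built from all comparable pairs of particles, and a
second one for the Doob transform. A series of matrix inequalities is used to
show that the relevant integrals converge.

In this paper we prove the theorem, for all $n$, $N$, drifts and starting points,
by reversing the interactions, so that each row is driven by the one after it.
The last row is then a free Brownian motion. The reversed system, killed by the
Toda potential of its last row, is dual to the original one, and the intertwining
of \emph{semigroups} follows in one line. No filtering theorem is needed. The
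eigenvalue equation for the Whittaker function and the non-explosion of the Doob
transform become consequences of the argument. The only estimates concern the
function $\sum_a\tr(Y_a+Y_a^{-1})$, which controls both the processes and the
integrals.

The idea of the proof has clear precedents. The closest is
Warren~\cite[Sections 2--3]{warren}, who derives the intertwining for two rows of
reflected scalar Brownian motions from just such a duality, which he obtains from
determinantal transition densities. The passage from intertwined semigroups to
the Markov property is due to Rogers and Pitman~\cite{rp}, and its connection with
time reversal goes back to Kelly~\cite{kelly}. Time reversal of intertwined
diffusions is studied by Budway, Pal and Shkolnikov~\cite{bps}, under regularity
hypotheses which they leave unverified for the scalar case of our model. The
identity \eqref{kernel} below is stated in~\cite{noc21}, and comes
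from~\cite{gklo} when $n=1$. Our contribution is to identify the killed dual of
the matrix array, and to observe that its duality needs no transition densities
and only one elementary bound.

Section~2 collects some calculus on $\P$ and a general duality lemma. Whittaker
functions are treated in Section~3, and the theorem is proved in Section~4. The
appendix contains the proof of the duality lemma. No result of~\cite{noc21} is
assumed: apart from standard calculus on $\P$ and It\^o calculus, we use only the
solvability of a linear parabolic equation in a smooth bounded domain.

\section{Preliminaries}

\subsection{Differential operators}

Our notation is that of~\cite{noc21,terras}. For $X=(x_{ij})\in\P$, let
$|X|=\det X$ and
$$\partial_X=\Big(\tfrac12(1+\delta_{ij})\frac{\partial}{\partial x_{ij}}\Big)_{i,j},
\qquad \vartheta_X=X\partial_X,\qquad
\mu(dX)=|X|^{-(n+1)/2}\prod_{i\le j}dx_{ij}.$$
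Give $\P$ the Riemannian metric $\tr(X^{-1}dX\,X^{-1}dX)$. Its volume is a constant
multiple of $\mu$, its Laplacian is $\Delta_X=\tr\vartheta_X^2$, inversion is an
isometry, and $\langle\nabla f,\nabla g\rangle=\tr(\vartheta_Xf\,\vartheta_Xg)$;
see~\cite[Section 1.1]{terras}. On $\P^d$, the symbols $\Delta$, $\nabla$, $\dv$
and $\mu$ refer to the product structure.

For fixed $A\in\P$, direct differentiation gives
\begin{gather}
\vartheta_X\tr(AX)=XA,\qquad \vartheta_X\tr(AX^{-1})=-AX^{-1},\qquad
\vartheta_X\ln|X|=I,\label{d1}\\
\Delta_X\tr(AX^{\pm1})=\tfrac{n+1}2\tr(AX^{\pm1}),\qquad \Delta_X\ln|X|=0.\label{d2}
\end{gather}
For any finite family $Y=(Y_a)$ of matrices in $\P$, put
$$U(Y)=\sum_a\tr(Y_a+Y_a^{-1}).$$

\subsection{Diffusions and duality}

If $b$ is a smooth vector field on $\P^d$, the martingale problem for
$\Delta+2\langle b,\nabla\rangle$ has a unique solution $Y$ up to an explosion
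time, for each initial law, and this solution is a continuous strong Markov
process~\cite[Chapters IV--V]{iw}. Call an operator
$$\A=\Delta+2\langle b,\nabla\rangle-W$$
\emph{admissible} if $W\ge0$ is smooth and
$\Delta U+2\langle b,\nabla U\rangle\le cU$ for some constant $c\ge0$. In this
case we write
$$e^{t\A}f(y)=\E_y\Big[f(Y(t))\,e^{-\int_0^tW(Y(s))\,ds}\Big].$$

\begin{lem}\label{dual}
Let $\A$ and $\hat\A=\Delta+2\langle\hat b,\nabla\rangle-\hat W$ be admissible.
\begin{itemize}
\item[(i)] The process $Y$ does not explode, and $e^{t\A}f$ is continuous for
$f\in C_c^\infty(\P^d)$.
\item[(ii)] Suppose that, for a smooth function $w>0$,
\begin{equation}\label{cond}
b+\hat b=\nabla\ln w,\qquad
\dv b+\|b\|^2+W=\dv\hat b+\|\hat b\|^2+\hat W.
\end{equation}
Then, for all Borel $f,g\ge0$,
$$\int g\,(e^{t\A}f)\,w\,d\mu=\int f\,(e^{t\hat\A}g)\,w\,d\mu.$$
\end{itemize}
\end{lem}

Part (i) is essentially Khasminskii's test~\cite{khas}. Part (ii) is a form of the
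classical duality between diffusions with adjoint generators (cf.~\cite{nelson}).
Both are proved in Appendix~\ref{app}.

\section{Whittaker functions}

Fix $N\ge1$ and $\l\in\R^N$. Let $\T=\P\times\P^2\times\cdots\times\P^N$ be the
space of arrays $Y=(Y^m_i)_{1\le i\le m\le N}$, with rows $Y^m\in\P^m$. For
$1\le m\le N$, set
$$q_m=\l_m\Big(\sum_{i\le m}\ln|Y^m_i|-\sum_{i<m}\ln|Y^{m-1}_i|\Big)
-\sum_{i<m}\tr\big[Y^{m-1}_i(Y^m_i)^{-1}+Y^m_{i+1}(Y^{m-1}_i)^{-1}\big],$$
and let $w=e^{q_1+\cdots+q_N}$. Thus $w=e_\l e^{-\F}$, where $e_\l$ is a product of
powers of determinants and $\F$ is the sum of all the traces above. Define a
kernel from $\P^N$ to $\T$, and its total mass, by
$$\Sigma_\l(X,dY)=w(Y)\,\delta_X(dY^N)\prod_{m<N}\mu(dY^m),\qquad
\psi_\l(X)=\Sigma_\l(X,\T).$$
The function $\psi_\l>0$ is the Whittaker function of~\cite{noc21}.

\begin{prop}\label{conv}
The function $\psi_\l$ is finite and smooth, and $\Sigma_\l f$ is continuous for
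every bounded continuous $f$ on $\T$.
\end{prop}

\begin{proof}
For $A,B\in\P$ we have $A\le\tr(AB^{-1})\,B$ as quadratic forms, and hence
$$\tr A\le\tr(AB^{-1})\tr B,\qquad \tr B^{-1}\le\tr(AB^{-1})\tr A^{-1}.$$
For $i\le m<N$ this gives $\tr Y^m_i\le\F\tr Y^{m+1}_i$ and
$\tr(Y^m_i)^{-1}\le\F\tr(Y^{m+1}_{i+1})^{-1}$. Therefore
$U(Y^m)\le\F\,U(Y^{m+1})$, so that $U(Y)\le(1+\F)^NU(Y^N)$ and
$$e^{-\F(Y)}\le\exp\Big(1-\big(U(Y)/U(Y^N)\big)^{1/N}\Big).$$
The entries and determinants of the matrices $(Y^m_i)^{\pm1}$ are bounded by powers
of $U(Y)$. Consequently, for $Y^N$ in a compact set, $w$ and each of its
derivatives, multiplied by the Lebesgue density of $\prod_{m<N}\mu(dY^m)$, is
$O(U(Y)^{-k})$ for every $k$. Since $U(Y)$ dominates the Euclidean norm of $Y$,
both claims follow by dominated convergence.
\end{proof}

Write $\nabla_m$ and $\Delta_m$ for the gradient and Laplacian in the row $Y^m$.
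We extend the definition \eqref{toda} of $V$ to rows of any length, with $V=0$ for
rows of length $0$ or $1$. The row $Y^0$ is empty.

\begin{lem}\label{alg}
For $1\le m\le N$,
\begin{equation}\label{kernel}
\big(\Delta_mq_m+\|\nabla_mq_m\|^2\big)
-\big(\Delta_{m-1}q_m+\|\nabla_{m-1}q_m\|^2\big)=n\l_m^2+V(Y^m)-V(Y^{m-1}).
\end{equation}
\end{lem}

\begin{proof}
For $1\le i<m$, let $A_i=Y^{m-1}_i(Y^m_i)^{-1}$ and $B_i=Y^m_{i+1}(Y^{m-1}_i)^{-1}$,
and put $A_m=B_0=0$. By \eqref{d2}, both Laplacians equal
$-\frac{n+1}2\sum_{i<m}\tr(A_i+B_i)$. By \eqref{d1},
\begin{equation}\label{grad}
\vartheta_{Y^m_i}q_m=\l_mI+A_i-B_{i-1},\qquad
\vartheta_{Y^{m-1}_i}q_m=-(\l_mI+A_i-B_i).
\end{equation}
The left side of \eqref{kernel} is therefore
\begin{multline*}
\sum_{i=1}^m\tr\big[(\l_mI+A_i-B_{i-1})^2\big]
-\sum_{i=1}^{m-1}\tr\big[(\l_mI+A_i-B_i)^2\big]\\
=n\l_m^2+2\sum_{i=1}^{m-1}\tr(B_iA_i)-2\sum_{i=2}^{m-1}\tr(A_iB_{i-1}).
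\end{multline*}
Finally, $B_iA_i=Y^m_{i+1}(Y^m_i)^{-1}$ and
$A_iB_{i-1}=Y^{m-1}_i(Y^{m-1}_{i-1})^{-1}$.
\end{proof}

\section{Triangular processes}

\subsection{The array and its dual}

Let $b$ and $\hat b$ be the vector fields on $\T$ whose components in row $m$ are
$\nabla_mq_m$ and $\nabla_mq_{m+1}$, respectively, where $q_{N+1}=0$. Set
$$G_\l=\Delta+2\langle b,\nabla\rangle,\qquad
\hat G_\l=\Delta+2\langle\hat b,\nabla\rangle.$$
By \eqref{grad}, omitting any term which involves a matrix outside the array,
$$G_\l=\sum_{1\le i\le m\le N}\Big(\Delta_{Y^m_i}+2\tr\big[\big(\l_mI
+Y^{m-1}_i(Y^m_i)^{-1}-Y^m_i(Y^{m-1}_{i-1})^{-1}\big)\vartheta_{Y^m_i}\big]\Big).$$
This is the generator considered in~\cite[Section 7.5]{noc21}.\footnote{The drift
$\l_m$ is misprinted as $\l_i$ in the defining display there. It appears as $\l_m$
in Section~8 and in Appendix~B, Example~6, of that paper.}
Under $\hat G_\l$, row $m<N$ is driven by row $m+1$ instead, and the last row is a
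Brownian motion in $\P^N$, that is, a diffusion with generator $\Delta$.

Both operators are admissible. Indeed, by \eqref{grad}, each acts on a given
matrix $Z$ of the array as
$$\Delta_Z+2\tr\big[(\nu I+AZ^{-1}-ZB^{-1})\vartheta_Z\big],$$
where $\nu$ is a constant, $A$ and $B$ are other matrices of the array, and some
terms may be absent. We have $\vartheta_ZU=Z-Z^{-1}$, and
\begin{align*}
\tr\big[(AZ^{-1}-ZB^{-1})(Z-Z^{-1})\big]
&=\tr A+\tr B^{-1}-\tr(AZ^{-2})-\tr(B^{-1}Z^2)\\
&\le\tr A+\tr B^{-1}.
\end{align*}
Summing over $Z$ and using \eqref{d2} gives $G_\l U\le cU$ and $\hat G_\l U\le cU$,
for some constant $c$.

Now put
$$W(X)=V(X)+n\sum_{m=1}^N\l_m^2,\qquad H_\l=\Delta-W,\qquad X\in\P^N.$$
The operator $H_\l$ is admissible by \eqref{d2}. Clearly $b+\hat b=\nabla\ln w$,
and the sum of \eqref{kernel} over $m$ telescopes to
\begin{equation}\label{tele}
\dv b+\|b\|^2-\dv\hat b-\|\hat b\|^2=W(Y^N).
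\end{equation}
So the pair $G_\l$ and $\hat G_\l-W(Y^N)$ satisfies \eqref{cond}.

\subsection{Intertwining}

Write $P_t=e^{tG_\l}$ and $S_t=e^{tH_\l}$.

\begin{prop}\label{int}
For every $t\ge0$ we have $\Sigma_\l P_t=S_t\Sigma_\l$, as kernels from $\P^N$ to
$\T$. In particular, $S_t\psi_\l=\psi_\l$.
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(\T)$ and $g\in C_c^\infty(\P^N)$ be non-negative. Since the
last row is a Brownian motion under $\hat G_\l$, the semigroup of
$\hat G_\l-W(Y^N)$ maps $g(Y^N)$ to $(S_tg)(Y^N)$. Also, $S_t$ is symmetric with
respect to $\mu$, by Lemma~\ref{dual}(ii) with $\A=\hat\A=H_\l$ and unit weight.
Hence, applying Lemma~\ref{dual}(ii) on $\T$ and then this symmetry,
$$\int_{\P^N}g\;\Sigma_\l P_tf\,d\mu
=\int_\T g(Y^N)\,(P_tf)\,w\,d\mu
=\int_\T f\,(S_tg)(Y^N)\,w\,d\mu
=\int_{\P^N}g\;S_t\Sigma_\l f\,d\mu.$$
Thus $\Sigma_\l P_tf=S_t\Sigma_\l f$ almost everywhere. The left side is continuous
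by Lemma~\ref{dual}(i) and Proposition~\ref{conv}. So is the right side, because
$\Sigma_\l f\in C_c^\infty(\P^N)$. They therefore agree at every point, and such
functions $f$ determine the kernels. The last claim follows from $P_t1=1$.
\end{proof}

\subsection{The last row}

Define
$$\sigma_\l(X,dY)=\psi_\l(X)^{-1}\Sigma_\l(X,dY),\qquad
L_\l=\psi_\l^{-1}\circ H_\l\circ\psi_\l.$$

\begin{thm}[O'Connell]\label{main}
For every $\l\in\R^N$ we have $L_\l=\Delta+2\langle\nabla\ln\psi_\l,\nabla\rangle$,
and the martingale problems for $G_\l$ and $L_\l$ are well posed, without
explosion. Fix $X\in\P^N$, and run the $G_\l$-diffusion $Y$ from the law
$\sigma_\l(X,\cdot)$. Then its last row $Y^N$ is, in its own filtration, the
$L_\l$-diffusion started at $X$, and for all $t\ge0$ and bounded Borel $f$ on $\T$,
\begin{equation}\label{filter}
\E\big[f(Y(t))\,\big|\,Y^N(s),\ s\le t\big]=(\sigma_\l f)(Y^N(t))\quad\text{a.s.}
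\end{equation}
\end{thm}

\begin{proof}
The martingale problem for $G_\l$ is well posed by Lemma~\ref{dual}(i). By
Proposition~\ref{int}, the operators $K_tg=\psi_\l^{-1}S_t(\psi_\l g)$ form a Markov
semigroup, and $\sigma_\l P_t=K_t\sigma_\l$.

We now argue as in~\cite{rp}. Regard a bounded Borel function $g$ on $\P^N$ as a
multiplication operator, acting on functions on $\T$ through the last row. Then
$\sigma_\l g=g\sigma_\l$. Given times $0=t_0\le t_1\le\cdots\le t_k=t$, with
$s_j=t_j-t_{j-1}$, we may therefore move $\sigma_\l$ to the right one factor at a
time:
\begin{align*}
\E\Big[f(Y(t))\prod_{j=1}^kg_j(Y^N(t_j))\Big]
&=(\sigma_\l P_{s_1}g_1\cdots P_{s_k}g_kf)(X)\\
&=(K_{s_1}g_1\cdots K_{s_k}g_k\,\sigma_\l f)(X).
\end{align*}
Taking $f=1$ shows that $Y^N$ is Markov with semigroup $K_t$, started at $X$. The
case of general $f$ then gives \eqref{filter}, by the monotone class theorem.

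It remains to identify the generator. Let $\beta$ be a Brownian motion in $\P^N$.
Since $S_t\psi_\l=\psi_\l$, the process
$\psi_\l(\beta(t))\exp(-\int_0^tW(\beta(s))\,ds)$ is a martingale, for any starting
point. As $\psi_\l$ is smooth, It\^o's formula forces $H_\l\psi_\l=0$, which gives
the stated form of $L_\l$. For $g\in C_c^\infty(\P^N)$, It\^o's formula also gives
$S_t(\psi_\l g)-\psi_\l g=\int_0^tS_sH_\l(\psi_\l g)\,ds$, that is,
$$K_tg-g=\int_0^tK_sL_\l g\,ds.$$
So the continuous process $Y^N$ solves the martingale problem for $L_\l$ for all
time. The coefficients of $L_\l$ are smooth, so solutions are unique up to
explosion. As $X$ was arbitrary, this martingale problem is well posed.
\end{proof}

\appendix

\section{Proof of Lemma \ref{dual}}\label{app}

The function $U$ is convex on $\P^d$, has compact sublevel sets, and has
$(I,\ldots,I)$ as its only critical point. Hence, for $r>2nd$, the set
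$D_r=\{U<r\}$ is a smooth bounded domain with closure in $\P^d$. Let $\tau_r$ be
the exit time of $Y$ from $D_r$. By admissibility, $e^{-ct}U(Y(t))$ stopped at
$\tau_r$ is a supermartingale, so
\begin{equation}\label{exit}
\mathbb P_y(\tau_r\le t)\le e^{ct}U(y)/r,\qquad y\in D_r.
\end{equation}
In particular, there is no explosion.

We use the following standard fact~\cite[Section 7.1.3, Theorem 7]{evans}. If $D$
is a smooth bounded Euclidean domain, $\A$ is a uniformly elliptic second order
operator with coefficients in $C^\infty(\overline D)$, and $f\in C_c^\infty(D)$,
then there exists $u\in C^\infty([0,t]\times\overline D)$ with
$$\partial_su=\A u,\qquad u(0,\cdot)=f,\qquad u=0\ \text{ on }[0,t]\times\partial D.$$

Let $f,g\in C_c^\infty(\P^d)$, and take $r$ so large that $D_r$ contains their
supports. Let $u_r$ and $v_r$ be the solutions on $D_r$ for $(\A,f)$ and
$(\hat\A,g)$, respectively. By It\^o's formula,
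$$u_r(t,y)=\E_y\Big[f(Y(t))\,e^{-\int_0^tW(Y(s))\,ds};\ \tau_r>t\Big].$$
By \eqref{exit}, $u_r(t,\cdot)\to e^{t\A}f$ locally uniformly as $r\to\infty$, which
completes the proof of (i). In the same way, $v_r(t,\cdot)\to e^{t\hat\A}g$.

For (ii), let $u$ and $v$ be smooth. Using $\nabla w=w(b+\hat b)$ and then the
second condition in \eqref{cond}, we compute
\begin{align*}
&w^{-1}\dv\big[w\big(v\nabla u-u\nabla v+uv(b-\hat b)\big)\big]\\
&\qquad=v\big(\Delta u+2\langle b,\nabla u\rangle\big)
-u\big(\Delta v+2\langle\hat b,\nabla v\rangle\big)
+uv\big(\dv b+\|b\|^2-\dv\hat b-\|\hat b\|^2\big)\\
&\qquad=v\,\A u-u\,\hat\A v.
\end{align*}
Take $u=u_r(s,\cdot)$ and $v=v_r(t-s,\cdot)$. Both vanish on $\partial D_r$, so the
divergence theorem gives
$$\frac{d}{ds}\int_{D_r}u_r(s,\cdot)\,v_r(t-s,\cdot)\,w\,d\mu=0.$$
Comparing $s=t$ with $s=0$ and letting $r\to\infty$ proves (ii) for
$f,g\in C_c^\infty(\P^d)$. Each side of (ii) is the integral of $f\otimes g$ against
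a Radon measure on $\P^d\times\P^d$. These two measures must therefore coincide,
and (ii) holds for all Borel $f,g\ge0$. \qed

\end{document}
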